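# Near-optimal and perfect packings of subdivisions in regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a fixed graph with at least one edge. We show that every $n$-vertex $d$-regular graph with $d\ge(\log n)^{60}$ has vertex-disjoint subdivisions of $F$ covering all but $n(\log n)^{54}/d^2$ vertices. This is optimal up to the logarithmic factor. All vertices can be covered if $d>10^4\sqrt n$, which is optimal up to the constant. We also show that Verstraëte's conjecture holds, for all $n$, with a degree bound linear in $v(F)+e(F)$.

## 1. Introduction

A *$TF$-packing* is a family of vertex-disjoint subdivisions of $F$. It is *perfect* if it covers every vertex. Throughout, $F$ has at least one edge and $G$ is a $d$-regular graph on $n$ vertices. Verstraëte [15] conjectured that if $d\ge d_0(F,\eta)$, then $G$ has a $TF$-packing missing at most $\eta n$ vertices. The best previous results are as follows.

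* Letzter, Methuku and Sudakov [9] found a packing missing at most $n/(\log\log n)^{1/30}$ vertices when $d\ge(\log n)^{130}$.
* Montgomery, Petrova, Ranganathan and Tan [11] proved the conjecture. Their $d_0$ is polynomial in $1/\eta$ and $v(F)+e(F)$, so they miss $O_F(n/d^c)$ vertices for an unspecified $c>0$. They asked whether $d_0$ can be linear in $v(F)+e(F)$.
* Perfect packings exist when $d=\Omega(n)$, by Letzter, Methuku and Sudakov [10], extending work of Kühn and Osthus [8]. Whether linear degree is needed was left open in [10], and [9] asks for the threshold. Under expansion hypotheses, Bradač and Janzer [3] obtain spanning clique subdivisions at polylogarithmic degree.
* For $F=K_r$ with $r\ge4$, there are $d$-regular graphs on $d^2+3d+2$ vertices in which two vertices lie in no subdivision of $F$ [11], refining an example from [8]. Disjoint copies show that $(2-o(1))n/d^2$ vertices may have to be missed.

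We prove the following.

**Theorem 1.** *Let $n\ge n_0(F)$ and $d\ge(\log n)^{60}$.*

*(a) $G$ has a $TF$-packing missing at most $n(\log n)^{54}/d^2$ vertices.*

*(b) If $d>10^4\sqrt n$, then $G$ has a perfect $TF$-packing.*

*(c) If $G$ is bipartite, or every component of $G$ is $(d/40)$-edge-connected, then $G$ has a perfect $TF$-packing.*

By the examples above, (a) is sharp up to the logarithmic factor, and (b) shows that the threshold asked for in [9] has order $\sqrt n$.

Theorem 1 does not treat degrees below $(\log n)^{60}$. Our second theorem holds for all $n$ and answers the question from [11].

**Theorem 2.** *For every $\eta>0$ there is $C_\eta$ such that, for every $F$, if $d\ge C_\eta(v(F)+e(F))$, then $G$ has a $TF$-packing missing at most $\eta n$ vertices.*

**Method.** For Theorem 1 we split the edges into bipartite expanders, which may share vertices, and a sparse remainder $J$. Each vertex has two *slots*. We round a fractional 2-factor so that slots are matched along edges of $J$ or assigned to expanders. Each expander receives an exactly balanced, random-like set of slots. A bias between the two slots prevents cycles in $J$, except through near-cutvertices and a few other vertices. The expanders then join the resulting paths into subdivisions, and the near-cutvertices are covered by induction.

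Several ingredients are borrowed. Section 3 adapts the comparators and routers of [2, 7, 12] and random-walk linking as in [3]. Edge decompositions into expanders appear in [4], and random assignment of vertices to the pieces of an edge decomposition appears in [6]. Our rounding is a form of swap rounding [5]. The use of a balanced pair of subdivisions comes from [10].

**Conventions.** Logarithms are natural. In Sections 2–6, $F$ is fixed, $n\to\infty$, and
$$\ell=\log n,\qquad D=\ell^{50}.$$
"Whp" means with probability $1-n^{-\omega(1)}$. Singular values are denoted $\sigma_1\ge\sigma_2\ge\cdots$.

## 2. A sampling lemma

Let $W$ be a nonnegative matrix with disjoint row and column sets $A,B$ of size $O(n)$. For a vector $x\ge0$ on $A\cup B$, let $W_x$ have entries $\sqrt{x_a}W_{ab}\sqrt{x_b}$. The *$x$-degrees* are the numbers $\sum_bW_{ab}x_b$ for $a\in A$ and $\sum_aW_{ab}x_a$ for $b\in B$. By Schur's test, $\|W_x\|$ is at most the largest $x$-degree.

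We use the matrix Hoeffding inequality [14, Theorem 1.3]. If $Z_i$ are independent, symmetric, mean-zero $N\times N$ matrices and $Z_i^2\preceq Q_i$ for fixed $Q_i$, then
$$\mathbb P\Big(\Big\|\sum Z_i\Big\|\ge r\Big)\le2N\exp\Big(-\frac{r^2}{8\|\sum Q_i\|}\Big).$$

**Lemma 3.** *Suppose the entries of $W$ are at most $1/D$ and all $x$-degrees are at most $2$. Let $x'=x+\sum_i z_i\ge0$, where the $z_i$ are independent mean-zero vectors. Suppose $|z_i|\le y_i$ coordinatewise, for fixed vectors with $\|y_i\|_1\le b$ and $\sum_i y_i\le Kx$, where $K\ge1$. Then whp, replacing $x$ by $x'$ changes every degree, and also $\sigma_2(W_x)^2$, by $O(\ell\sqrt{K^3b/D})$.*

*Proof.* The contribution of $z_i$ to a given degree has absolute value at most some $c_i\le b/D$, with $\sum c_i\le2K$. Hoeffding's inequality gives the claim for degrees.

Let $S=\begin{pmatrix}0&W\\W^{\mathsf T}&0\end{pmatrix}$, $X=\operatorname{diag}(x)$, $X'=\operatorname{diag}(x')$ and $S_x=X^{1/2}SX^{1/2}$. The nonzero singular values of $S_x$ are those of $W_x$, each repeated twice.

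The columns $a_s$ of $X^{1/2}S$ satisfy $\|a_s\|^2\le2/D$ and $\sum_s x_sa_sa_s^{\mathsf T}=S_x^2\preceq4I$. Put $Z_i=\sum_sz_i(s)a_sa_s^{\mathsf T}$. By Cauchy–Schwarz,
$$Z_i^2\preceq\frac{2b}{D}\sum_sy_i(s)a_sa_s^{\mathsf T}.$$
So whp $E=\sum Z_i=X^{1/2}S(X'-X)SX^{1/2}$ has norm $O(\ell\sqrt{Kb/D})$.

For $Q=X^{1/2}SX'^{1/2}$ we have $QQ^{\mathsf T}=S_x^2+E$. Also,
$$S_{x'}^2-Q^{\mathsf T}Q=X'^{1/2}S(X'-X)SX'^{1/2}$$
has norm at most $(K+1)\|E\|$, because $x'\le(K+1)x$. Apply Weyl's inequality twice. ∎

## 3. Completing a pairing in an expander

A *perfect matching* of a square nonnegative matrix matches its rows to its columns through positive entries.

**Lemma 4.** *A square nonnegative matrix with all row and column sums $1\pm\alpha$ and with $\sigma_2<1-3\alpha$ has a perfect matching.*

*Proof.* Otherwise, by Hall's theorem, some set $S$ of rows has all its positive entries in a set $S'$ of columns with $|S'|<|S|$. The sets $S,S'$ and their complements are nonempty.

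Counting entries in $S'$, and then in $S^c$, shows that the block $S^c\times S'$ has total weight at most $2\alpha\min(|S^c|,|S'|)$. Compress the matrix to the normalised indicators of $S,S^c$ and $S',S'^c$. The resulting $2\times2$ matrix has diagonal entries at least $1-\alpha$. One off-diagonal entry is zero and the other is at most $2\alpha$. Hence $\sigma_2\ge1-3\alpha$, a contradiction. ∎

Call a square nonnegative matrix of order $O(n)$ *expanding* if its entries are at most $1/D$, its row and column sums are $1\pm\ell^{-4}$, and $\sigma_2\le1-\Omega(\ell^{-2})$. Call it *strongly expanding* if, moreover, its entries are at most $1/(2D)$ and its sums are $1\pm\ell^{-5}$.

**Lemma 5.** *Let $W$ be an expanding matrix indexed by $V\times V$. Mark a bounded, positive number of elements of $V$. Then the digraph of positive entries has a partition into directed cycles, each containing exactly one marked vertex.*

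*Proof.* Let $N=|V|$, so $N\ge D/2$. Put $p=\ell^{-10}$, $m=\lfloor pN\rfloor$ and $T=\lceil C\ell^3\rceil$, where $C$ is a large constant. Call $Z\subseteq V$ *$\beta$-sparse* if all entries of $W1_Z$ and $W^{\mathsf T}1_Z$ are at most $\beta$. Such a set has size $O(\beta N)$.

**Step 1: mixing.** Let $\Pi$ be a product of $j$ factors from $\{W,W^{\mathsf T}\}$, where $1\le j\le6T$. Its row and column sums are $1+o(1)$, and its entries are at most $2/D$.

The quantity $\sigma_1\sigma_2$ is submultiplicative and $\sigma_1(\Pi)\ge1/2$. So if $j\ge T$, then $\sigma_2(\Pi)\le n^{-10}$. A rank-one matrix with nonzero total sum is determined by its row and column sums. It follows that all entries of $\Pi$ are $(1+o(1))/N$ when $j\ge T$.

**Step 2: linking.** Let $Z$ be $\beta$-sparse, where $p\le\beta=o(T^{-2})$. Let $(a_i,b_i)$ be disjoint pairs in $Z$, allowing $a_i=b_i$, and let $k_i\in[3T,5T]$ be integers. We claim that there are directed $a_i$–$b_i$ walks of lengths $k_i$ such that

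* all their internal vertices are distinct and lie outside $Z$;
* their union with $Z$ is $O(T\beta)$-sparse.

The same holds for walks whose arcs point alternately forwards and backwards.

Choose the walks in turn. Let $U$ consist of $Z$ and the vertices used so far. Stop if $U$ is not $C'T\beta$-sparse, where $C'$ is a large constant. Sample the next walk with probability proportional to the product of its arc weights.

By Step 1, for $1\le j\le k_i/2$, its $j$th vertex equals $v$ with probability $(1+o(1))\Pi(a_i,v)$. Here $\Pi$ is the product corresponding to the first $j$ arcs. A symmetric statement holds from $b_i$. So the interior meets $U$ with probability $O(T^2\beta)=o(1)$.

Two given internal positions coincide with probability
$$(1+o(1))N\sum_v\Pi_1(a_i,v)\Pi_2(v,v)\Pi_3(v,b_i)=O(1/D),$$
because one of the three nonempty products has at least $T$ factors. Thus the walk is admissible with probability $1-o(1)$. Condition on this event.

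Fix a coordinate of $W1_U$ or $W^{\mathsf T}1_U$. Each walk increases it by at most $5T/D$. For each position $j$, only $O(1)$ different products occur, and all endpoints lie in the $\beta$-sparse set $Z$. Hence the conditional expected increases sum to $O(T\beta)$, with a constant independent of $C'$. Since $\beta D\ge\ell^{40}$, the Chernoff bound for adapted sums shows that whp $U$ remains $C'T\beta$-sparse throughout. This proves the claim.

**Step 3: random layers.** Let $X$ be a uniformly random $m$-set outside an $O(\ell^{-4})$-sparse set $Z$. We claim that whp $X$ is $2p$-sparse and has the following property. For any $O(\ell^{-4})$-sparse set $Z'$, a uniformly random $m$-set $X'$ outside $Z'$ whp admits perfect matchings from $X$ to $X'$ and from $X'$ to $X$.

Start with weight $1_{V\setminus Z}$ on the rows and weight $1$ on the columns. Replace the row weights by $(|V\setminus Z|/m)1_X$. For a binomial random set of expected size $m$, Lemma 3 applies with $K=b=O(1/p)$ and gives error $O(\ell^{-4})$. Conditioning on size exactly $m$ multiplies the failure probability by at most $N+1$.

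Now give the columns in $Z'$ weight zero. This does not increase $\sigma_2$, and it changes degrees by $O(\ell^{-4})$. Sample $X'$ from the remaining columns in the same way. Then $(N/m)W[X,X']$ has sums $1\pm O(\ell^{-4})$ and $\sigma_2\le1-\Omega(\ell^{-2})$, so Lemma 4 applies. The other direction is symmetric. The degree estimates also show that $X$ is $2p$-sparse.

**Step 4: the construction.** Choose disjoint random $m$-sets $X=\{x_i\}$, $Y=\{y_i\}$ and $\{q_i\}$ of unmarked vertices. Put $k=2T$. By Step 2, find disjoint alternating cycles $u_1^iv_1^i\cdots u_k^iv_k^i$ with $u_1^i=q_i$, avoiding $X$, $Y$ and the marked vertices. Their arcs are $u_j^i\to v_j^i$ and $u_{j+1}^i\to v_j^i$, with $j$ taken modulo $k$.

All vertices named so far form an $O(\ell^{-7})$-sparse set. Apply Step 2 again to add:

* directed paths from $v_j^i$ to $u_{j+2}^i$, for $1\le j\le k-2$;
* directed paths from $y_i$ to $u_1^i$, from $v_{k-1}^i$ to $x_i$, and from $v_k^i$ to $u_2^{i+1}$, with $i$ taken modulo $m$;
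* a separate directed cycle through each marked vertex except one.

Use length $3T$ throughout, except that some of the paths starting in $Y$ have length $3T+1$. Choose their number so that the number of unused vertices is divisible by $m$.

The used set is $O(\ell^{-4})$-sparse. Partition the unused vertices, which include the last marked vertex, randomly into $m$-sets $V_1,\dots,V_r$. Step 3 gives perfect matchings $X\to V_1\to\dots\to V_r\to Y$.

The $i$th alternating cycle, together with its paths of the first kind, can be covered by two directed paths in two ways. The arcs $u_j^i\to v_j^i$ give paths from $u_1^i$ to $v_{k-1}^i$ and from $u_2^i$ to $v_k^i$. The arcs $u_{j+1}^i\to v_j^i$ give paths with these two terminal vertices exchanged.

Any choice of states partitions the vertices outside the separate cycles into directed cycles, each containing one of these paths. Choose states minimising the number of cycles. For each $i$ the two paths lie on the same cycle, since otherwise changing that state would merge two cycles. The paths from $v_k^i$ to $u_2^{i+1}$ now show that there is only one cycle. ∎

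**Lemma 6.** *Let $W$ be strongly expanding, with rows $A$ and columns $B$. Let $M$ be any partition of $A\cup B$ into pairs. Mark either one pair, or a bounded positive number of pairs that each meet both $A$ and $B$. Then $W$ has a perfect matching $M'$ such that every cycle of the multigraph $M\cup M'$ contains exactly one marked pair.*

*Proof.* If every pair meets both $A$ and $B$, identify the two members of each pair and apply Lemma 5. This case only needs $W$ to be expanding.

Otherwise, the same positive number of pairs lie inside $A$ and inside $B$. Independently for each pair, label one member "in" and the other "out" at random. Condition on the event, of probability $\Omega(1)$, that every marked pair meeting both sides has its in-member in $A$. The matrices $2W[A_{\rm out},B_{\rm in}]$ and $2W[A_{\rm in},B_{\rm out}]$ are square. By Lemma 3, whp both are expanding.

Extend the pairs of $M$ between $A_{\rm out}$ and $B_{\rm in}$ to a bijection between these sets. At least one artificial pair is needed. The first case gives a perfect matching $M_1$ forming a single cycle with this bijection. That cycle contains an artificial pair, so $M\cup M_1$ has no cycle.

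Thus $M\cup M_1$ consists of paths pairing $A_{\rm in}$ with $B_{\rm out}$, each containing at most one marked pair. Mark the paths that contain one, and apply the first case to the second matrix. ∎

## 4. Small cuts, clusters and levels

We use two choices of parameters:
$$\text{(I)}\quad L=\lceil\ell\rceil,\ \Lambda=\ell^{53};\qquad\qquad\text{(II)}\quad L=22,\ \Lambda=10^7.$$
In both cases put $\kappa=1/(100L)$ and $t=\kappa d/200$. Note that $\Lambda\le t$ and $72/\Lambda<\kappa/2$.

For $R\subseteq V(G)$, let $\partial R$ be the number of edges of $G$ leaving $R$. If $1\le|R|\le d$, then $\partial R\ge|R|(d+1-|R|)\ge d$. Let $u(R)$ be the least number of vertices missed by a $TF$-packing of $G[R]$, and put
$$\mu(R)=\frac{20}{d}\Big(\partial R+\frac{\Lambda|R|}{d}\Big).$$

**Proposition 7.** *Let $d\ge\ell^{60}$. In case (I), every $R$ satisfies $u(R)\le\max\{0,\mu(R)-1\}$. In case (II), this holds whenever $\mu(R)<2$.*

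Since $u(R)$ is an integer, taking $R=V(G)$ gives Theorem 1(a) and (b). From now on, let $R$ be a smallest counterexample to the proposition.

### Small cuts

A *cut* of $R$ is a partition into two nonempty sides, and its size $s$ is the number of edges between them. The cut is *small* if $s<d/40$. A side $K$ of a small cut is *light* if $\mu(K)<40s/d$.

**Lemma 8.** *Every small cut has a light side. A light side $K$ satisfies $\partial K<d<|K|$ and $\Lambda<\Lambda|K|/d<s$. Every union of light sides induces a graph with a perfect $TF$-packing.*

*Proof.* The two sides satisfy $\mu(K)+\mu(K')=\mu(R)+40s/d<\mu(R)+1$. If neither is light, then $\mu(K),\mu(K')\le\mu(R)$. Minimality then gives $u(R)\le u(K)+u(K')\le\max\{0,\mu(R)-1\}$, a contradiction.

For a light side, $\partial K+\Lambda|K|/d<2s$ and $\partial K\ge s$. The stated inequalities follow.

A union of light sides is a union of proper subsets of $R$ with $\mu<1$. Choose such a representation with the smallest sum of sizes. For any two members,
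$$\mu(K_1\setminus K_2)+\mu(K_2\setminus K_1)\le\mu(K_1)+\mu(K_2)<2.$$
If they intersected, one could be replaced by its difference with the other. So the members are disjoint. Each has a perfect packing by the minimality of $R$. ∎

Call a vertex *critical* if it is incident with more than half the edges of some small cut of $R$.

**Lemma 9.** *For any $K\subseteq V(G)$, at most $16(|K|+\partial K)/d$ vertices are incident with at least a quarter of the edges of some cut of $G[K]$ of size $0<s<d/40$.*

*Proof.* Split $K$ repeatedly along cuts of size less than $d/40$, until none of the $c$ resulting pieces has such a cut. Each piece $P$ has $|P|+\partial P\ge d$. Thus $cd\le|K|+\partial K+cd/20$, and so $c\le2(|K|+\partial K)/d$.

Suppose there are $N$ vertices as in the statement. For each such $v$, apply the Laplacian of $G[K]$ to the indicator of its side of the corresponding cut. Scale the resulting vector $g_v$ so that $g_v(v)=1$. Then $\|g_v\|_1\le8$.

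Every side is a union of pieces, so the $N\times N$ matrix $(g_v(w))$ has rank at most $c$. Its trace is $N$ and its eigenvalues have modulus at most $8$. Hence $N\le8c$. ∎

### Clusters

A *cluster* is a connected bipartite graph $H$, with at least one edge, such that

* $d_H(u)d_H(v)\ge dD$ for every edge $uv$;
* its biadjacency matrix, normalised to have entries $(d_H(u)d_H(v))^{-1/2}$ on edges, has $\sigma_2\le1-1/(800\ell^2)$.

Put $m_H=2e(H)/d$. Summing degrees over the neighbours of one vertex gives $e(H)\ge dD$, so $m_H\ge2D$.

Take a maximal family $\mathcal H$ of edge-disjoint clusters in $G[R]$. Let $J$ be the graph on $R$ formed by the remaining edges. Put $\varrho=1600dD/t^2=O(L^2D/d)$, so that $\varrho\le d^{-1/10}$.

**Lemma 10.** *For every $U\subseteq R$, at most $\varrho|U|$ vertices have degree at least $t/2$ in $J[U]$.*

*Proof.* Suppose that disjoint nonempty sets $A,B$ have $e:=e_J(A,B)\ge5\sqrt{dD|A||B|}$. Put $\phi=1/(20\ell)$. In $J[A,B]$, repeatedly delete any of the following:

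* a vertex of $A$ of degree less than $e/(5|A|)$;
* a vertex of $B$ of degree less than $e/(5|B|)$;
* the edges of a cut of a component whose size is less than $\phi$ times the smaller degree sum of its sides.

Vertex deletions remove at most $2e/5$ edges. For each cut, charge $\phi$ to every edge-end on the side with smaller degree sum. An edge-end is charged at most $\log_2(2e)\le3\ell$ times, so cuts remove at most $3e/10$ edges.

Some component with an edge therefore survives. Its degree products are at least $e^2/(25|A||B|)\ge dD$, and Cheeger's inequality gives $\sigma_2\le1-\phi^2/2$. It is a cluster, contradicting maximality.

Now let $Z$ be the set of vertices in the statement. Split $U$ randomly into $U_1,U_2$. The expectation of $e_J(Z\cap U_1,U_2)$ is at least $t|Z|/8$. Thus $t|Z|/8\le5\sqrt{dD|Z||U|}$, as required. ∎

### Levels

Start with the set of critical vertices, and repeatedly add any vertex having at least $t$ $J$-neighbours in the current set. Let $Y$ be the final set. Call $v\in Y$ *heavy* if it has at least $t$ $J$-neighbours in $Y$.

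Every vertex of $Y$ is critical or heavy. By Lemmas 9 and 10, at most $\varrho|Y|$ vertices are heavy and $|Y|\le32(|R|+\partial R)/d$. Consequently,
$$\text{at most }\mu(R)/20\text{ vertices are heavy.}\tag{1}$$
In case (I) this follows from $32\varrho\le\min\{1,\Lambda/d\}$. In case (II), $\mu(R)<2$ gives $|Y|\le3.2d/\Lambda+3.2<t$, so no vertex is heavy.

**Lemma 11.** *If $K$ is a light side of a small cut of size $s$, then $|Y\cap K|<\kappa s/2$.*

*Proof.* At most $4s/\Lambda$ vertices of $K$ send at least $\Lambda/4$ edges to $R\setminus K$. Consider any other vertex $v\in Y\cap K$.

If $v$ is critical, its cut has size greater than $\Lambda$ by Lemma 8. After restricting that cut to $K$, more than a quarter of its edges are still at $v$. By Lemmas 8 and 9 there are at most $32|K|/d\le32s/\Lambda$ such vertices.

If $v$ is heavy, it has degree at least $t/2$ in $J[Y\cap K]$. There are at most $\varrho|Y\cap K|$ such vertices. Altogether, $|Y\cap K|\le72s/\Lambda<\kappa s/2$. ∎

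Give the vertices of $Y$ level $\lambda=L$. In $J[R\setminus Y]$, give level $1$ to all vertices of degree less than $t$, delete them, and repeat with levels $2,3,\dots$. This ends within $L-1$ rounds, since $\varrho^{L-1}|R|<1$. In case (II) this uses $|R|<d^2$.

Let $\Gamma_v$ be the set of edges of $J$ from $v$ to vertices of level at least $\lambda(v)$. If $v$ is not heavy, then $|\Gamma_v|<2t$.

## 5. Assigning the slots

### Flows

Define a weighted graph $G^*$ on $R\cup\mathcal H$. It contains the edges of $J$, with weight $w=1$. For each $H\in\mathcal H$ and $v\in V(H)$, it also contains an edge $vH$ of weight $d_H(v)$. The weighted degree of $v$ is its degree $d_R(v)$ in $G[R]$. Write $\delta(U)$ for the set of edges leaving a set $U$.

For each non-heavy $v\in R$, consider the following network. Split $v$ into a source, incident with $\Gamma_v$, and a sink, incident with its other edges. An edge $e$ at the sink has capacity $\kappa w(e)$. Every other edge has capacity $w(e)$. Take a maximum flow that does not enter the source or leave the sink. Identifying source and sink makes it a circulation in $G^*$. For heavy $v$, take the zero circulation.

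For $e\ni v$, let $w(e)\tau_v(e)$ be the flow out of $v$ along $e$ in the circulation belonging to $v$. Then $\tau_v\in[0,1]$ on $\Gamma_v$ and $\tau_v\in[-\kappa,0]$ on the other edges at $v$. Moreover,
$$\sum_{e\ni v}w(e)\tau_v(e)=0,\qquad\sum_{e\ni v}w(e)|\tau_v(e)|\le4t.\tag{2}$$

Call a non-heavy vertex $v$ *optional* if its flow has value less than $|\Gamma_v|$. In that case let $U_v$ be the sink side of a minimum cut, regarded as a subset of $V(G^*)$ containing $v$. Put $R_v=U_v\cap R$.

**Lemma 12.** *Every optional vertex $v$ is critical, and $R_v$ is a light side.*

*Proof.* Let $a=|\Gamma_v\cap\delta(U_v)|$. Let $b$ be the total weight of the other edges of $\delta(U_v)$ at $v$, and let $b'$ be the total weight of its edges not at $v$. The minimum cut has capacity $|\Gamma_v|-a+\kappa b+b'$. Hence $\kappa b+b'<a$.

Consider an edge $yz$ of $G$ between $R_v$ and $R\setminus R_v$. If it lies in $J$, charge it to itself. If it lies in a cluster $H$, charge it to whichever of $yH,zH$ lies in $\delta(U_v)$. No edge receives more charges than its weight.

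So this cut of $R$ has size $s\le a+b+b'\le2a/\kappa<d/40$. It has at least $a$ edges at $v$ and at most $b'<a$ other edges. Thus $v$ is critical.

In particular, $v$ has level $L$, so all edges of $\Gamma_v$ end in $Y$. The side $R\setminus R_v$ therefore contains at least $a\ge\kappa s/2$ vertices of $Y$. By Lemma 11 it is not light, so $R_v$ is light. ∎

### Configurations

Each $v\in R$ has a *first slot* $v^1$ and a *second slot* $v^2$. A *configuration* is a set of elements of the following kinds:

* $v^1v^2$, in which case $v$ is *skipped*;
* $u^iv^j$ with $uv\in E(J)$, in which case these slots *use* the edge $uv$;
* $v^iH$ with $v\in V(H)$, in which case $v^i$ is *assigned* to $H$ and *uses* the edge $vH$.

We require that every slot lies in exactly one element, and that every cluster is assigned equally many slots from its two vertex classes.

For $e\ni v$, put $p(v^1,e)=(1+\tau_v(e))/2$ and $p(v^2,e)=(1-\tau_v(e))/2$. Define
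$$x(v^1v^2)=1-\frac{d_R(v)}d,\qquad x(u^iv^j)=\frac2d\,p(u^i,uv)\,p(v^j,uv),\qquad x(v^iH)=\frac{2d_H(v)}d\,p(v^i,vH).$$

In a configuration, call $v$ *removable* if it is heavy, or if it is optional and $v^2$ uses an edge of $\delta(U_v)$. Removable vertices have level $L$.

**Lemma 13.** *There is a random configuration containing each element with the probability given by $x$. Any such random configuration almost surely satisfies:*

*(C1) If $v^2$ uses an edge of $\Gamma_v$, then $v$ is removable.*

*(C2) If $v$ is optional and removable, then both its slots use edges of $\delta(U_v)$, and every used edge of $\delta(U_v)$ contains $v$.*

*Proof.* We use Edmonds' theorem on perfect $b$-matchings [13, Chapter 31]. Let $b$ be a nonnegative integer vector on the nodes of a graph. A nonnegative edge vector $x$ with $x(\delta(z))=b_z$ for every node $z$ is a convex combination of integer such vectors if and only if $x(\delta(U))\ge1$ whenever $\sum_{z\in U}b_z$ is odd.

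Give every slot $b=1$. Represent each cluster $H$ by two nodes, one for each class, both with $b=2n$. Join them by an edge with $x$-value $2n-m_H\ge1$. Integer solutions correspond to configurations. The degree equations hold by (2), since each class of $H$ receives total weight $m_H$ from the slots.

Let $U$ contain an odd number of slots. We may assume that it does not separate the two nodes of any cluster. Call $v$ *split* if exactly one of its slots is in $U$. The number of split vertices is odd.

Think of each edge $e$ of $G^*$ as having mass $2w(e)/d$, with each end $v\in R$ independently choosing slot $v^i$ with probability $p(v^i,e)$. An edge at a split vertex $v$ crosses $U$ with probability at least $(1-|\tau_v(e)|)/2$. By (2), the crossing weight at $v$, including $v^1v^2$, is at least $1-4t/d$. If there are at least three split vertices, then $x(\delta(U))\ge3-12t/d-6/d\ge1$.

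Suppose $v$ is the only split vertex. Taking the complement if necessary, assume $v^2\in U$. Let $U^*\subseteq V(G^*)$ be the corresponding set, including $v$. Using (2),
$$x(\delta(U))=1+\frac2d\Bigg(\sum_{e\in\delta(U^*),\,v\notin e}w(e)-\sum_{e\in\delta(U^*),\,v\in e}w(e)\tau_v(e)\Bigg).\tag{3}$$
The circulation of $v$ has net flow zero out of $U^*$ and respects the capacities $w$. So the bracket is nonnegative. This proves existence.

If $v$ is optional and $U^*=U_v$, all edges of $\delta(U_v)$ not at $v$ are saturated inwards, so (3) equals $1$. By parity, every configuration has an element crossing $U$. Hence almost surely exactly one element crosses. When $v$ is removable, this is the element containing $v^2$. Since $v^1\notin U$, (C2) follows.

Finally, let $v$ be non-heavy and $e\in\Gamma_v$. Then $\tau_v(e)=1$, and so $p(v^2,e)=0$, unless $v$ is optional and $e\in\delta(U_v)$. This gives (C1). ∎

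### Rounding with concentration

For a cluster $H$, let $W^H$ have as rows the slots of one class and as columns the slots of the other. Its $(u^i,v^j)$ entry is $d/(2d_H(u)d_H(v))$ if $uv\in E(H)$, and zero otherwise. All entries are at most $1/(2D)$.

The *depth* of a slot of $v$ assigned to $H$ is $0$ if $v$ is heavy, or if $v$ is optional and $H\notin U_v$. Otherwise its depth is $L+1-\lambda(v)$.

**Lemma 14.** *Some configuration satisfies (C1), (C2) and the following:*

*(C3) At most $2\partial R/d$ vertices are skipped.*

*(C4) For each $H$, the restriction of $W^H$ to its assigned slots has row and column sums $1\pm O(\ell^{-24})$ and $\sigma_2\le1-\Omega(\ell^{-2})$.*

*(C5) Each class of each $H$ has at least $0.49m_H$ assigned first slots. The total depth of the second slots assigned to $H$ exceeds that of the first slots by at most $0.03m_H$.*

*Proof.* Given configurations $\mathcal C,\mathcal C'$, call $P\subseteq\mathcal C\triangle\mathcal C'$ a *switch* if $\mathcal C\triangle P$ is a configuration. The constraints are linear equations. Hence $\mathcal C\triangle\mathcal C'$ partitions into minimal nonempty switches, and any union of these is a switch.

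We claim that a minimal switch has at most four elements at each cluster. Each element occurs in two equations. Give each of these two ends the sign of the change it causes in that equation. Pairing opposite signs at each equation splits the switch into closed trails, each of which is a switch. So a minimal switch is a single closed trail. If it visited a cluster three times, two arrivals would have the same sign. The segment between them would be a smaller switch, which proves the claim.

To *merge* $\mathcal C$ and $\mathcal C'$, apply each switch of the partition to $\mathcal C$ independently with probability $1/2$.

Take $2^{j_0}$ independent configurations from Lemma 13, where $j_0=\lceil10\log_2n\rceil$. Merge them in pairs, in rounds, until one remains. Merging preserves the average in expectation, so the final configuration has marginals $x$. Thus (C1) and (C2) hold almost surely. By Markov's inequality, (C3) holds with probability at least $1/2$.

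Fix $H$ and weight its slots by $x(v^iH)$. The two weights at $v$ sum to $2d_H(v)/d$. So all $x$-degrees of $W^H$ equal $1$, and $W^H_x$ has the same nonzero singular values as the normalised biadjacency matrix of $H$.

Let $x^{(j)}$ be the average of the configurations on these coordinates when $2^j$ of them remain. Since $x(v^iH)\ge1/(2n)$, Hoeffding's inequality gives $x^{(j_0)}=(1\pm n^{-2})x$ whp. The step from $x^{(j)}$ to $x^{(j-1)}$ has the form in Lemma 3, with $K=1$ and $b=4\cdot2^{-j}$. Inductively the degrees stay below $2$, and the errors sum to $O(\ell/\sqrt D)=O(\ell^{-24})$. This gives (C4) whp.

Now fix a linear statistic of these coordinates with coefficients in $[-1,1]$. While the total weight is $O(m_H)$, Hoeffding's inequality bounds its change in round $j$ by $O(\ell2^{-j/2}\sqrt{m_H})$ whp. This applies to the total weight itself. So whp the statistic changes by $O(\ell^{-24}m_H)$ overall.

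Under $x$, the first slots of each class have weight at least $(1-\kappa)m_H/2$. The depth difference in (C5) is at most $2\kappa Lm_H=0.02m_H$ under $x$, and its coefficients are bounded by $L$. So (C5) holds whp. A union bound over the at most $n$ clusters finishes the proof. ∎

## 6. Proof of Theorem 1

Fix a configuration from Lemma 14. The used edges of $J$ partition the non-skipped vertices into cycles, possibly of length two, and paths, possibly single vertices. Call these paths *threads*. Each thread has two *end slots*, both assigned to clusters.

On any of the cycles, a vertex $v$ of minimum level has both its edges in $\Gamma_v$. By (C1) it is removable, so the whole cycle has level $L$. The same argument then applies to every vertex of the cycle. Remove all these cycles, which consist of removable vertices.

Call a thread *soft* if it is a single vertex or all its vertices are removable. For a thread $P$, let $\Delta(P)$ be the total depth of its end slots that are second slots, minus the total depth of those that are first slots.

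**Lemma 15.** *Every thread has $\Delta(P)\ge0$. If $P$ is not soft and one of its end slots is a first slot, then the other is a second slot and $\Delta(P)\ge1$.*

*Proof.* We may assume that $P=v_0\cdots v_k$ has $v_0^1$ as an end slot. Traverse $P$ from that slot. By (C2), end slots at removable vertices have depth zero. So we may also assume that $P$ has a first non-removable vertex $v_i$.

We enter $v_i$ through its first slot. This is clear if $i=0$. If $i>0$, then $v_{i-1}$ has level $L$, so $v_{i-1}v_i\in\Gamma_{v_i}$ and (C1) applies.

Suppose we enter a non-removable vertex $v_j$ through its first slot, and $j<k$. By (C1), $\lambda(v_{j+1})<\lambda(v_j)$. So $v_{j+1}$ is not removable, and (C1) shows that we enter it through its first slot too.

Thus the other end slot is $v_k^2$, and $v_k$ is not removable. This slot has depth $L+1-\lambda(v_k)\ge1$. If $i>0$, the initial slot has depth zero. If $i=0$, the initial slot has depth at most $L+1-\lambda(v_0)$, while $\lambda(v_k)\le\lambda(v_0)-k$. Both assertions follow. ∎

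Form the multigraph whose nodes are the clusters and whose edges are the threads. We treat each component separately. Consider one with $q$ clusters, and let $m\ge2Dq$ be the sum of their values $m_H$. Fix a spanning tree of this component, and put $h=v(F)+e(F)$.

**Step 1: creating branch vertices.** By (C5) and Lemma 15, at most $0.03m$ first slots are ends of non-soft threads.

Regard the soft threads outside the spanning tree as edges of a multigraph on the $2q$ vertex classes of the clusters. Decompose it into cycles, allowing loops, and a forest. The tree and the forest together have at most $6q\le0.01m$ end slots.

So some cluster $H_0$ has at most $0.04m_{H_0}$ assigned first slots that are not on these cycles. A cycle uses at most two slots of any class. By (C5), each class of $H_0$ lies on at least $0.2m_{H_0}\ge h$ cycles.

Choose at most $2h$ cycles so that at least $h$ pass through each class of $H_0$, and orient each cyclically. For every thread on them, assign both slots of its last vertex to the cluster at its head. Remove its other vertices, all of which are removable.

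Each class on a chosen cycle loses one slot and gains one, so all clusters remain balanced. The spanning tree is intact, and no new edge of $G^*$ is used. Each class of $H_0$ now contains $h$ vertices with both slots assigned to $H_0$. Call these $2h$ vertices *special*.

Deleting or duplicating $O(1)$ rows and columns of a matrix in (C4) changes its sums by $O(1/D)$ and its singular values by $O(D^{-1/2})$. So all these matrices are still strongly expanding.

**Step 2: eliminating the other clusters.** Take a leaf $H\ne H_0$ of the tree. Pair two slots assigned to $H$ if they are the ends of the same thread. The number of remaining slots is even, and it is positive because of the tree edge at $H$. Pair them artificially and mark one artificial pair.

Lemma 6 gives a matching along edges of $H$ that forms a single cycle with this pairing. Add these edges to the threads. Since that cycle contains an artificial pair, the threads are concatenated into longer paths and no cycle of $G$ is created.

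No thread now ends in $H$, and the other tree edges are unchanged. Delete $H$ from the tree and repeat. Eventually every thread of the component has both ends in $H_0$.

**Step 3: forming subdivisions.** Let $F'$ consist of two disjoint copies of $F$, with every edge subdivided once. Placing the copies oppositely gives $F'$ a bipartition with $h$ vertices on each side. Identify its vertices with the special vertices, respecting the classes of $H_0$.

Replace the two slots of each special vertex $v$ by $d_{F'}(v)$ copies. The matrix remains square and strongly expanding. Pair these copies according to the edges of $F'$, and mark these pairs. Pair all other slots according to their threads.

Apply Lemma 6. Deleting the marked pair from each cycle gives a path in $G$ between the ends of the corresponding edge of $F'$. The interiors of these paths partition the vertices of the non-special threads. We obtain two disjoint subdivisions of $F$ covering all remaining vertices of the component.

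**Step 4: restoring optional vertices.** After treating every component, we have a packing that misses only skipped vertices and removed vertices. Each removed vertex is heavy or optional. Let $R'$ be the union of the sets $R_v$ over all removed optional vertices $v$.

For such a vertex $v$, (C2) shows that no edge of $\delta(U_v)$ remains in use after Step 1. At that point each component, consisting of its clusters and threads, is connected by used edges of $G^*$. It therefore lies entirely inside or entirely outside $U_v$. Hence each of our subdivisions lies inside $R'$ or is disjoint from it.

By Lemmas 8 and 12, $G[R']$ has a perfect packing. Use it in place of the subdivisions inside $R'$. Now only skipped or heavy vertices can be missed. By (1) and (C3),
$$u(R)\le\frac{2\partial R}{d}+\frac{\mu(R)}{20}\le\frac{\mu(R)}2.$$
If $\mu(R)<2$, this gives $u(R)=0$. Otherwise it gives $u(R)\le\mu(R)-1$. This contradiction proves Proposition 7, and hence parts (a) and (b).

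**Part (c).** Run the same construction with $R=V(G)$ and parameters (I). We claim that no vertex is critical.

This is clear under the connectivity hypothesis. If $G$ has bipartition $(A,B)$, every set $K$ satisfies
$$e(K\cap A,\overline K)-e(K\cap B,\overline K)=d\,(|K\cap A|-|K\cap B|).$$
In a cut with fewer than $d$ edges, the two terms on the left are therefore equal. The cut edges at any one vertex are all counted by the same term, so they make up at most half of the cut.

Thus $Y=\emptyset$ and no vertex is heavy. The proof in Lemma 12 that optional vertices are critical does not use minimality, so no vertex is optional. No vertex is skipped, since $\partial R=0$. Minimality was used only to handle optional vertices, so Steps 1–3 produce a perfect packing. ∎

## 7. Proof of Theorem 2

We use the following consequence of the work of Bollobás and Thomason [1], recorded in [11, Section 1]. There is an absolute constant $C_0$ such that, for every graph $F'$, average degree at least $C_0(v(F')+e(F'))$ forces a subdivision of $F'$.

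Assume $\eta<1$. Put $h=v(F)+e(F)$ and $\varepsilon=\eta^4e^{-4/\eta^2}/8$. Let $d\ge C\varepsilon^{-3}\eta^{-2}h$, where $C$ is a large absolute constant. Let $P$ be the adjacency matrix of $G$ divided by $d$. For $U\subseteq V(G)$ with $|U|=\rho n$, put
$$z=P1_U-\rho\mathbf 1,\qquad\Phi(U)=\|z\|^2/n.$$

**Claim.** *If $\rho\ge\eta$ and $\Phi=\Phi(U)\le\eta^4/4$, then $G[U]$ contains a subdivision of $F$ whose vertex set $S$ satisfies*
$$\Phi(U\setminus S)+2\varepsilon\le(\Phi+2\varepsilon)\Big(1+\frac{4|S|}{\eta^2n}\Big).$$

The claim implies the theorem. Start from $U=V(G)$, where $\Phi=0$, and remove subdivisions repeatedly. Their sizes sum to at most $n$, so $\Phi\le2\varepsilon e^{4/\eta^2}=\eta^4/4$ throughout. The process therefore continues until $|U|<\eta n$.

*Proof of the claim.* Put $f=Pz$. Then $\|f\|_\infty\le1$ and $\|f\|\le\|z\|$. Since $z\perp\mathbf 1$, we also have $\langle f,1_U\rangle=\|z\|^2\ge0$. Consequently,
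$$2e(G[U])=d\sum_{u\in U}(\rho+z_u)\ge\frac{\eta^2dn}2,\qquad\sum_{uv\in E(G[U])}(f_u+f_v)=d\sum_{u\in U}f_u(\rho+z_u)\ge-dn\Phi.$$

Put $\theta=2\Phi/\eta^2+\varepsilon\le1$. Call an edge $uv$ of $G[U]$ *good* if $(f_u+f_v)/2\ge-\theta$. This quantity is always at most $1$, and its average is at least $-\theta+\varepsilon$. So at least an $\varepsilon/2$ fraction of the edges are good, giving at least $\varepsilon\eta^2dn/8$ good edges.

Form $X\subseteq U$ by keeping each vertex independently with probability $q=\varepsilon/8$. Let
$$X'=\{u\in X:(P^21_X)_u\le\varepsilon\}.$$
The entries of $P^2$ are at most $1/d$. Conditional on $u,v\in X$, the expectation of $(P^21_X)_u$ is therefore at most $q+2/d\le\varepsilon/4$. By Markov's inequality, each good edge lies in $X'$ with probability at least $q^2/2$. Since $\mathbb E|X'|\le qn$, for some outcome the good edges in $X'$ form a graph of average degree at least $\varepsilon^2\eta^2d/64$.

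Apply the quoted result to $F$ with one edge subdivided $\lceil h/\varepsilon\rceil$ times. We obtain a subdivision $Q$ of $F$, made of good edges, whose vertex set $S\subseteq X'$ has $|S|\ge h/\varepsilon$.

Summing over its edges gives $\sum_{v\in S}\frac{d_Q(v)}2(f_v+\theta)\ge0$. Also $\sum_{v\in S}|1-d_Q(v)/2|\le h\le\varepsilon|S|$. Hence $\langle f,1_S\rangle\ge-(\theta+2\varepsilon)|S|$. Moreover, $\|P1_S\|^2\le\langle1_S,P^21_X\rangle\le\varepsilon|S|$. Therefore
$$\Phi(U\setminus S)\le\Phi+\frac{-2\langle f,1_S\rangle+\|P1_S\|^2}{n}\le\Phi+\Big(\frac{4\Phi}{\eta^2}+7\varepsilon\Big)\frac{|S|}n,$$
which proves the claim. ∎
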